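\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\be}{\beta}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\oFS}{\omega_{\mathrm{FS}}}
\newcommand{\oCyl}{\omega_{\mathrm{Cyl}}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{K\"ahler--Einstein edge metrics on Hirzebruch surfaces\\ from a single cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
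We give a short proof of the theorem of Rubinstein--Zhang on K\"ahler--Einstein edge metrics on Hirzebruch surfaces and their small angle limits. Up to sign, the two angle parameters are roots of one cubic. The edge condition, the Einstein equation and the limits are all read off from a first-order equation built from this cubic. We also correct the two Gromov--Hausdorff assertions of the theorem. They hold along exhaustions by compact sets but fail on the whole surface, where we determine the actual limits.
\end{abstract}

\section{Introduction}

A conjecture of Cheltsov--Rubinstein \cite{CR} predicts that positively curved K\"ahler--Einstein edge metrics degenerate to non-compact Calabi--Yau fibrations as their angles close up. Rubinstein--Zhang studied this prediction on the sphere \cite{RZfoot} and then on Hirzebruch surfaces \cite{RZ}, and Ji--Rubinstein--Zhang \cite{JRZ} carried the method to higher dimensions. The purpose of this note is to prove the main theorem of \cite{RZ}, with a necessary correction, using little more than calculus in one variable.

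A K\"ahler metric on the complement of a smooth curve $C=\{v=0\}$ in a surface has an \emph{edge} of angle $2\pi\be$ along $C$ if near $C$ it is modeled on
$\ii dz\wedge d\bar z+\be^2|v|^{2\be-2}\ii dv\wedge d\bar v$; see \cite{JMR}. The metrics below satisfy a strong form of this condition: they are smooth K\"ahler metrics in the variables $(z,v^\be)$. A metric $\omega$ with edges of angle $2\pi\be_j$ along disjoint curves $C_j$ is \emph{K\"ahler--Einstein edge} (KEE) if
\[
\Ric\omega=\lambda\omega+\sum_j(1-\be_j)[C_j]
\]
for a constant $\lambda$. We absorb $2\pi$ into currents of integration, so that locally $[C]=\ddb\log|v|^2$.

Let $\pi_1:\FF_n\to\PP^1$ be the $n$-th Hirzebruch surface, and let $C_1,C_2$ be disjoint sections of self-intersection $-n$ and $n$. Put $M:=\FF_n\setminus(C_1\cup C_2)$. Deleting one fiber from $M$ leaves a chart $U=\CC\times\CC^\star$ with coordinates $(z,w)$, and we set $\pi_2(z,w):=w$ and
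\[
\oFS:=\frac{\ii dz\wedge d\bar z}{(1+|z|^2)^2},
\qquad
\oCyl:=\frac{\ii dw\wedge d\bar w}{4|w|^2}.
\]
As in \cite[\S5]{RZ}, the \emph{fiberwise rescaling} of a metric $\omega$ with angle $2\pi\be_1$ along $C_1$ is the Hermitian metric $\widetilde\omega$ on $U$ obtained by multiplying the $dw\wedge d\bar w$ component of $\omega$ by $\be_1^{-2}$.

The case $n=0$ shows what to expect. There the KEE metric is the product of a round sphere and a football of the same curvature. As the angle closes, the metric tensor of the football tends to zero, and after rescaling it tends to a flat cylinder. However, the distance between the two tips stays constant. Thus one sees collapse to $\PP^1$ only by staying away from the tips. Accordingly, we introduce the compact sets
\begin{align*}
N_\be&:=\big\{\,\big|\log\big(|w|^2(1+|z|^2)^n\big)\big|\le\be^{-1/2}\big\}\subset M,\\
K_\be&:=\big\{\,|z|\le\be^{-1/2},\ \big|\log|w|\big|\le\be^{-1/2}\big\}\subset U,
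\end{align*}
which exhaust $M$ and $U$ as $\be\to0$. Subsets always carry their induced length metrics.

\begin{theorem}\label{main}
Let $n\ge1$.

\smallskip\noindent
$\bullet$ For every $\be_1\in(0,2/n)\cap(0,1]$ and
\begin{equation}\label{beta2}
\be_2=\frac1{2n}\Big(n\be_1-3+\sqrt{3(3-n\be_1)(1+n\be_1)}\Big),
\end{equation}
there is a KEE metric $\omega=\omega_{\be_1,\be_2}$ on $\FF_n$ with angle $2\pi\be_j$ along $C_j$ and Einstein constant $2/n-\be_1$. It is cohomologous to
\[
\frac{2+n\be_2}{2-n\be_1}[C_2]-[C_1].
\]

\smallskip\noindent
$\bullet$ As $\be_1\to0$, the tensors $\omega$ converge on $M$ to $n\pi_1^*\oFS$ in every $C^k$ norm, and $(N_{\be_1},\omega)$ converges to $(\PP^1,n\oFS)$ in the Gromov--Hausdorff sense.

\smallskip\noindent
$\bullet$ As $\be_1\to0$, the fiberwise rescalings $\widetilde\omega$ converge to
\[
\omega_\infty:=n(\pi_1^*\oFS+\pi_2^*\oCyl)
\]
in every $C^k$ norm on compact subsets of $U$. For each $p\in U$, the spaces $(K_{\be_1},\widetilde\omega,p)$ converge to $(\PP^1\times\CC^\star,\omega_\infty,p)$ in the pointed Gromov--Hausdorff sense.
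\end{theorem}

This is \cite[Theorem 1.2]{RZ}, for the same metrics, except that the Gromov--Hausdorff limits are asserted there without restricting to an exhaustion. In that form they are false. The next result shows this and supplies the limits of the whole surface.

\begin{proposition}\label{global}
As $\be_1\to0$:
\begin{enumerate}
\item[\rm(a)] $(\FF_n,\omega)$ converges in the Gromov--Hausdorff sense to the three-dimensional product $(\PP^1,n\oFS)\times[0,\pi\sqrt{n/2}\,]$.
\item[\rm(b)] The diameter of $(U,\widetilde\omega)$ stays bounded.
\item[\rm(c)] Let $\widehat\omega$ be obtained by multiplying $\omega$ by $\be_1^{-2}$ on the fibers of $\pi_1$ and leaving it unchanged on their orthogonal complements. Then $(\FF_n,\widehat\omega,p)$, $p\in M$, converges smoothly on compact subsets of $M$, and in the pointed Gromov--Hausdorff sense, to a complete metric on $M$. This limit is a Riemannian submersion over $(\PP^1,n\oFS)$ with fibers $(\CC^\star,n\oCyl)$. It is not homeomorphic to $\PP^1\times\CC^\star$.
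\end{enumerate}
\end{proposition}

By (c), the cylinder fibration predicted in \cite{CR} does arise from the whole surface, but as a nontrivial bundle. Part (a) is analogous to the collapse to an interval found by Biquard--Guenancia \cite[Theorem B]{BG} for anticanonical divisors in Fano manifolds.

\begin{remark}
We associate the Riemannian metric $2|dz|^2$ to $\ii dz\wedge d\bar z$. Then $n\oCyl$ corresponds to $\frac n2(dy^2+d\theta^2)$, where $w=e^{y+\ii\theta}$, and this is the fiber limit computed in \cite[\S5]{RZ}. The factor $1/4$ in $\oCyl$ is absent in \cite[\S3]{RZ}, but is needed for the coefficient in $\omega_\infty$ to be $n$.
\end{remark}

Like \cite{RZ,JRZ}, we use the ansatz of Calabi \cite{Calabi} in its momentum form \cite{HS}. We normalize the momentum variable $x$ by the Einstein equation, as in Koiso--Sakane \cite{KS}. Its range is then $(-\be_1,\be_2)$, and the proof rests on
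\[
(2+nx)\frac{dx}{ds}=P(x),\qquad \frac{dP}{dx}=-x(2+nx).
\]
The Einstein equation follows in one line. The second angle is a root of $P$, so it need not be computed by differentiating a profile at a root. The inverse function theorem replaces the asymptotic expansions of \cite{JMR}, on which \cite{RZ} relies. Finally, one scaling bounds all derivatives in fixed coordinates, and replaces the expansions of the roots and the angle-dependent coordinates of \cite[\S5]{RZ}.

These ingredients have precedents. After the substitution $y=-nx/2$, the polynomial $P$ is a multiple of the cubic $a-3y^2+2y^3$ of Gauntlett--Martelli--Sparks--Waldram \cite{GMSW}, who trace the local metrics to Gibbons--Pope. Smoothness in $(z,v^\be)$ is the kind of regularity used for toric conical metrics in \cite{DGSW}. The scaling $s\mapsto\be s$ is used for the Calabi ansatz over a Ricci-flat base in \cite[\S2]{BG}. No result of these papers is needed below.

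\subsection{Organization}

Section \ref{sec:coord} fixes coordinates. Section \ref{sec:edge} produces edge metrics from a first-order equation and finds their classes (Proposition \ref{edge}). Section \ref{sec:einstein} chooses the equation so that the metric is Einstein. Section \ref{sec:limits} completes the proof of Theorem \ref{main}. Its last subsection proves Proposition \ref{global} and is not used for the theorem.

\section{Coordinates on Hirzebruch surfaces}\label{sec:coord}

The surface $\FF_n$ is glued from two copies of $\CC\times\PP^1$ by $(z,w)\mapsto(1/z,z^nw)$. The curves $C_1=\{w=0\}$ and $C_2=\{w=\infty\}$ form a basis of $H_2(\FF_n,\RR)$. The function
\[
s:=\log|w|^2+n\log(1+|z|^2):\ M\to\RR
\]
has the same expression in both charts, so local computations need only be made in one. From now on we omit $\pi_1^*$ and $\pi_2^*$, and a prime denotes $d/ds$. Set
\begin{equation}\label{sigma}
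\sigma:=\ii\partial s\wedge\bar\partial s,
\qquad\text{where}\quad
\partial s=\frac{dw}{w}+\frac{n\bar z\,dz}{1+|z|^2}.
\end{equation}
Since $\ddb s=n\oFS$ on $M$, every smooth function $u(s)$ satisfies
\begin{equation}\label{ddbar}
\ddb u=nu'\oFS+u''\sigma.
\end{equation}
Moreover $\oFS^2=\sigma^2=0$, and
\begin{equation}\label{vol}
\oFS\wedge\sigma=\frac{\ii dz\wedge d\bar z\wedge\ii dw\wedge d\bar w}{(1+|z|^2)^2|w|^2}.
\end{equation}

The substitution $(z,w)=(Z_1/Z_2,Z_2^n)$ identifies $M$ with $(\CC^2\setminus\{0\})/\ZZ_n$, and $s$ with $n\log|Z|^2$. Unitary maps and dilations together act transitively and preserve $\oFS$, $\sigma$ and $ds$. Hence the Hermitian metric
\begin{equation}\label{omegaM}
\omega_M:=n\oFS+\tfrac n4\sigma
\end{equation}
is homogeneous, thus complete, and these three tensors have bounded covariant derivatives of each order. We measure $C^k$ norms on $M$ with $\omega_M$.

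\section{Edge metrics from a first-order equation}\label{sec:edge}

The following is a version of the usual boundary conditions in the momentum construction (cf.\ \cite{HS} and \cite[\S3.4]{RZ}).

\begin{proposition}\label{edge}
Let $\be_1,\be_2\in(0,1]$ with $\be_1<2/n$. Let $F$ be smooth near $[-\be_1,\be_2]$ and positive on $(-\be_1,\be_2)$, and suppose that
\begin{equation}\label{bc}
F(b)=0,\quad F_x(b)=-b\qquad\text{for } b\in\{-\be_1,\be_2\}.
\end{equation}
Let $x(s)$ solve $x'=F(x)$, $x(0)=0$. Then
\[
\eta:=(2+nx)\oFS+x'\sigma
\]
is a K\"ahler edge metric on $\FF_n$ with angle $2\pi\be_j$ along $C_j$, cohomologous to
\begin{equation}\label{class}
\tfrac1n\big((2+n\be_2)[C_2]-(2-n\be_1)[C_1]\big).
\end{equation}
\end{proposition}

\begin{proof}
The solution $x$ is an increasing diffeomorphism $\RR\to(-\be_1,\be_2)$, so $\eta$ is positive on $M$. It is closed by \eqref{ddbar}, applied to a primitive of $x$.

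Fix an endpoint $b$ and put $\rho:=e^{-bs}$, which tends to $0$ as $x\to b$. By \eqref{bc},
\[
\frac{d\log\rho}{dx}=\frac{-b}{F(x)}=\frac1{x-b}+(\text{a function smooth near }b).
\]
Hence $\rho=(1-x/b)e^{A(x)}$ with $A$ smooth near $b$. By the inverse function theorem, $1-x/b=\rho H_\rho(\rho)$ for a function $H$ that is smooth near $0$ and has $H_\rho(0)>0$. Then $H(\rho)'=x-b$, and \eqref{ddbar} gives
\begin{equation}\label{local}
\eta=(2+nb)\oFS+\ddb H(\rho),
\qquad
\rho=\frac{|\zeta|^2}{(1+|z|^2)^{nb}},\quad \zeta:=w^{-b}.
\end{equation}
This form is smooth in $(z,\zeta)$, and at $\zeta=0$ it equals
\[
(2+nb)\oFS+H_\rho(0)(1+|z|^2)^{-nb}\ii d\zeta\wedge d\bar\zeta>0.
\]
Since $\zeta=w^{\be_1}$ near $C_1$ and $\zeta=(1/w)^{\be_2}$ near $C_2$, this is the edge condition.

The local potentials in \eqref{local} are bounded and plurisubharmonic, so they put no mass on the curves, and \eqref{local} holds as an identity of currents. Cut off the two functions $H(\rho)$ outside disjoint neighborhoods of the curves, and subtract $\ddb$ of the results from $\eta$. We get a smooth cohomologous form, equal to $(2+nb)\oFS$ near the curve corresponding to $b$. Its periods on $C_1$ and $C_2$ are $2\pi(2-n\be_1)$ and $2\pi(2+n\be_2)$, and these are the periods of \eqref{class}.
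\end{proof}

\section{The Einstein equation}\label{sec:einstein}

Given $\be_1\in(0,2/n)\cap(0,1]$, define
\begin{equation}\label{P}
P(x):=-\int_{-\be_1}^x t(2+nt)\,dt=\be_1^2-x^2-\frac n3(\be_1^3+x^3)=(x+\be_1)Q(x),
\end{equation}
where
\[
Q(x)=\Big(1-\frac{n\be_1}3\Big)(\be_1-x)-\frac n3x^2.
\]
The concave quadratic $Q$ is positive at $-\be_1$ and at $0$, and negative at $\be_1$. Its larger root is the number $\be_2$ in \eqref{beta2}. Thus $0<\be_2<\be_1$, and $P>0$ on $(-\be_1,\be_2)$.

Put $F:=P/(2+nx)$. At either endpoint $b$ we have $P(b)=0$, so $F_x(b)=P_x(b)/(2+nb)=-b$. Proposition \ref{edge} therefore yields an edge metric $\eta$, with
\begin{equation}\label{ode}
(2+nx)x'=P(x),\qquad x(0)=0.
\end{equation}
By \eqref{P} and \eqref{ode},
\[
\eta^2=2P(x)\,\oFS\wedge\sigma,\qquad \big(\log P(x)\big)'=-x.
\]
So \eqref{vol} and \eqref{ddbar} give, on $M$,
\[
\Ric\eta=2\oFS-\ddb\log P(x)=2\oFS+nx\,\oFS+x'\sigma=\eta.
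\]
By \eqref{local}, near $C_j=\{v=0\}$ the volume density is $|v|^{2\be_j-2}$ times a positive smooth function of $(z,\zeta)$. The Poincar\'e--Lelong formula thus contributes exactly $(1-\be_j)[C_j]$ to the Ricci current, and $\eta$ is KEE.

With $\lambda:=2/n-\be_1$, set
\begin{equation}\label{omega}
\omega:=\frac\eta\lambda=n\tau\oFS+\vp\sigma,
\qquad
\tau:=\frac{2+nx}{2-n\be_1},\quad \vp:=\tau'=\frac{x'}\lambda.
\end{equation}
Dividing \eqref{class} by $\lambda$ gives the class in Theorem \ref{main}, whose first statement is now proved.

\begin{remark}
As a function of $\tau$, the profile $\vp$ vanishes at $1$ and satisfies $(\tau\vp)_\tau=-x\tau=(2/n-\lambda\tau)\tau$. This is the initial value problem of \cite[\S4]{RZ}. Hence $\omega$ is the metric constructed there, the freedom $w\mapsto cw$ being fixed by $x(0)=0$.
\end{remark}

\section{Small angle limits}\label{sec:limits}

Write $\be:=\be_1$ and assume $\be\le1/n$. Implied constants depend only on $n$ and the order of differentiation.

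\subsection{Convergence of tensors}

\begin{lemma}\label{scaling}
For all $s\in\RR$ and $k\ge0$,
\[
\tau=1+O(\be),\qquad
\frac{d^k\vp}{ds^k}=O(\be^{k+2}),\qquad
\frac{\vp}{\be^2}=\frac n4+O\big(\be(1+|s|)\big).
\]
\end{lemma}

\begin{proof}
Write $x(s)=\be X(\be s)$. Then $|X|<1$, which gives the first estimate, and \eqref{ode} becomes
\[
\dot X=\frac{1-X^2-\frac13n\be(1+X^3)}{2+n\be X},\qquad X(0)=0.
\]
The right-hand side is a smooth function of $(X,\be)$ on the compact set $[-1,1]\times[0,1/n]$. By the chain rule so is every derivative of $X$, and each is therefore uniformly bounded. The other estimates follow from $\vp(s)=\be^2\dot X(\be s)/\lambda$ and $\dot X(0)/\lambda=n/4+O(\be)$.
\end{proof}

By \eqref{omega} and Lemma \ref{scaling}, $\|\omega-n\oFS\|_{C^k(M)}=O(\be)$ for every $k$. Also,
\begin{equation}\label{tilde}
\widetilde\omega=\omega+4(\be^{-2}-1)\vp\,\oCyl,
\end{equation}
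and the coefficient of $\oCyl$ tends to $n$ in $C^k$ on bounded intervals of $s$. So $\widetilde\omega\to\omega_\infty$ in $C^k$ on compact subsets of $U$.

\subsection{Convergence of metric spaces}

Put $\vartheta:=\operatorname{Im}\partial s$ and $r(s):=\int_0^s\sqrt{\vp/2}$. The Riemannian metric of $\omega$ is
\begin{equation}\label{g}
g=n\tau g_{\mathrm{FS}}+dr^2+2\vp\,\vartheta^2.
\end{equation}
For any interval $I\subset\RR$, the map $(\pi_1,r)$ is thus a Riemannian submersion from $\{s\in I\}$ onto $(\PP^1\times r(I),\,n\tau g_{\mathrm{FS}}+dr^2)$. Its fibers are circles of length $2\pi\sqrt{2\vp}=O(\be)$. Since paths lift horizontally, it changes distances by $O(\be)$. Replacing $\tau$ by $1$ also changes distances by $O(\be)$, as $\PP^1$ has finite diameter. Hence
\begin{equation}\label{GH}
d_{\mathrm{GH}}\Big(\big(\{s\in I\},\omega\big),\ (\PP^1,n\oFS)\times r(I)\Big)=O(\be).
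\end{equation}
For $I=[-\be^{-1/2},\be^{-1/2}]$ the length of $r(I)$ is $O(\be^{1/2})$. So $(N_\be,\omega)$ converges to $(\PP^1,n\oFS)$.

On $K_\be$ we have $s=O(\be^{-1/2})$, and by \eqref{sigma},
\[
0\le\vp\sigma\le2\vp\,(4\oCyl+n^2|z|^2\oFS)\le O(\be)\,\omega_\infty.
\]
By \eqref{tilde} and Lemma \ref{scaling}, $\widetilde\omega$ and $\omega_\infty$ are therefore $(1+O(\be^{1/2}))$-bi-Lipschitz on $K_\be$. Now $(K_\be,\omega_\infty)$ is a product. One factor is a round sphere minus a cap of radius $O(\be^{1/2})$, and the other is a segment of the flat cylinder whose two ends recede to infinity. Restoring the cap changes distances by $O(\be^{1/2})$, since a path can go around its boundary. Thus $(K_\be,\widetilde\omega,p)$ converges to $(\PP^1\times\CC^\star,\omega_\infty,p)$, and Theorem \ref{main} is proved.
\qed

\subsection{Limits of the whole surface}

\begin{proof}[Proof of Proposition \ref{global}]
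(a) On $[-\be_1,\be_2]$ we have $Q_x=-1+O(\be)$, so $Q(x)=(\be_2-x)(1+O(\be))$. The length of $r(\RR)$ is therefore
\[
L=\int_{-\be_1}^{\be_2}\frac{dx}{\sqrt{2\lambda F(x)}}
=(1+O(\be))\sqrt{\frac n2}\int_{-\be_1}^{\be_2}\frac{dx}{\sqrt{(x+\be_1)(\be_2-x)}}
=\pi\sqrt{\frac n2}+O(\be).
\]
By \eqref{local}, $(\FF_n,\omega)$ is the metric completion of $(M,\omega)$. Now apply \eqref{GH} with $I=\RR$.

(b) Every point of $U$ lies on a ray $t\mapsto(te^{\ii\theta},w)$, $t\ge0$. Along such a ray $dw=0$, so $\widetilde\omega$ and $\omega$ assign it the same length. Moreover $\vartheta=0$ and $s$ is increasing along it. By \eqref{g}, its length is at most $\ell:=L+\pi\sqrt{n\sup\tau/2}=O(1)$.

Fix $\be$ and two such rays. Join their points with $|z|=R$ by a path in $\{|z|=R\}$ on which $\arg z$ and $\log w$ vary linearly, at rates independent of $R$. As $R\to\infty$, the forms $dw/w$ and $\partial s$ stay bounded on its velocity, and its Fubini--Study length tends to $0$. Also $s\to\infty$ uniformly on the path, so $\vp\to0$. By \eqref{omega} and \eqref{tilde}, its $\widetilde\omega$-length tends to $0$. Hence $(U,\widetilde\omega)$ has diameter at most $2\ell$.

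(c) By Lemma \ref{scaling}, $\widehat\omega=n\tau\oFS+\be^{-2}\vp\sigma$ converges smoothly on compact subsets of $M$ to the complete metric $\omega_M$ of \eqref{omegaM}. The closed $\omega_M$-ball of radius $R$ about $p$ is compact, so for small $\be$ any path from $p$ that leaves it has $\widehat\omega$-length at least $R/2$. Thus $\widehat\omega$-balls of a fixed radius about $p$, and almost minimizing paths between their points, stay in a fixed compact subset of $M$. Pointed Gromov--Hausdorff convergence follows. The description of the limit as a submersion is read off from \eqref{omegaM}, since $\sigma$ restricts to $4\oCyl$ on each fiber. Finally, $M=(\CC^2\setminus\{0\})/\ZZ_n$ has finite fundamental group, whereas that of $\PP^1\times\CC^\star$ is $\ZZ$.
\end{proof}

\end{document}
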